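\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Proj}{Proj}

\title{Calabi-Yau double covers with dense sets of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's theorem that, over any number field and in any dimension $n\geq 3$, there is a simply connected Calabi-Yau variety whose rational points are Zariski dense.
One explicit double cover of $\P^{1}\times\P^{n-1}$ replaces his three constructions, and its rational points come from iterating a classical polynomial identity.
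\end{abstract}
\maketitle

\section{Introduction}
A smooth projective $n$-fold $X$ is a Calabi-Yau variety in a \emph{strict sense} if $X_{\C}$ is simply connected, $\omega_{X}$ is trivial, and $H^{0}(X,\Omega^{i}_{X})=0$ for $0<i<n$.
Campana's conjectures \cite{C} predict that such a variety over a number field acquires a Zariski dense set of rational points over a finite extension.
Bogomolov-Tschinkel \cite{BT2} proved this for elliptic K3 surfaces, and Bogomolov-Halle-Pazuki-Tanimoto \cite{BHPT} for certain threefolds fibered in abelian surfaces.

Suzuki \cite[Theorems 2.3, 3.4, 5.3]{Su} showed that in every dimension $n\geq 3$ there are examples whose rational points are already dense over $\Q$, hence over any given number field.
For $n=3$ he could further require that the variety has K3 and elliptic fibrations, no abelian surface, a unique minimal model, and a finite group $\Bir=\Aut$.
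His first construction uses a rational elliptic surface of positive rank and Schoen's computation of the fundamental group of a fiber product.
The second is an induction which starts from an elliptic curve of positive rank and applies a criterion of Bogomolov-Tschinkel \cite{BT1}, deduced in \cite{Su} from uniform boundedness of torsion.
The third, which gives the additional properties, applies that criterion to a degeneracy locus built around an Enriques surface with dense rational points.

In this note, we obtain all of these existence statements from the double cover of $\P^{1}\times\P^{n-1}$ given by
\begin{equation}\label{eq}
y^{2}=\sum_{i=1}^{n}(t^{4}-is^{4})\,x_{i}^{2n}+p\,s^{4}x_{1}x_{2}^{2n-1},
\end{equation}
where $p>n$ is any prime.
It is smooth because it is diagonal modulo $p$, and it is Calabi-Yau by the Lefschetz theorem.
For $s=t=1$ the equation is linear in $x_{1}$, so it can be solved.
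A polynomial identity turns each solution into another, and the iterates are dense.
This is the whole existence proof (Section \ref{S2}), and it uses no theory of elliptic curves.
The same variety has Suzuki's additional properties for $n=3$, and their analogues for every $n$ (Section \ref{S3}).

Our varieties differ from Suzuki's, and we do not revisit his three families or his observation that their general members satisfy potential density.
The counterpart here is Proposition \ref{dense}, which gives density over the ground field for every member of a family containing \eqref{eq}.

The idea of spreading rational points from a rational multisection along curves of genus one is taken from Harris-Tschinkel \cite{HT} and Bogomolov-Tschinkel \cite{BT1}.
It also underlies \cite{Su} and the recent work of Cheltsov-Tschinkel \cite{CT} on sextic double solids.
The identity goes back to the work of Lucas and Desboves on $ax^{4}+by^{4}=cz^{2}$ (see \cite[Chapter XXII]{D}).
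Section \ref{S3} follows \cite[Section 4]{Su} in exploiting two fibrations on a variety of Picard number two.

Throughout, $K$ is a number field and $n\geq 3$.

\section{Construction}\label{S2}
Let $P=\P^{1}\times\P^{n-1}$, with coordinates $[s:t]$ and $[x_{1}:\cdots:x_{n}]$.
Let $A,B\in K[x_{1},\dots,x_{n}]$ be forms of degree $2n$ such that the divisor $D=\{At^{4}+Bs^{4}=0\}$ in $P$ is smooth.
Let $\pi\colon X\rightarrow P$ be the double cover defined in the total space of $\O(2,n)$ by
\[
y^{2}=A(x)\,t^{4}+B(x)\,s^{4}.
\]
The following lemma is standard.

\begin{lem}\label{CY}
The variety $X$ is a Calabi-Yau $n$-fold in a strict sense, and $H^{2}(X_{\C},\Q)=\pi^{*}H^{2}(P_{\C},\Q)$.
\end{lem}
\begin{proof}
We work over $\C$.
As $D$ is smooth and non-empty, $X$ is smooth and connected, and $\omega_{X}=\pi^{*}(\omega_{P}\otimes\O(2,n))=\O_{X}$.
The ramification divisor $R=\{y=0\}$ is isomorphic to $D$, and it is ample since $2R=\pi^{*}D$.

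By the Lefschetz theorem \cite[Section 3.1]{L}, the inclusion of a smooth ample divisor in a smooth projective variety of dimension $n\geq 3$ induces an isomorphism on $\pi_{1}$ and an injection on $H^{i}(-,\Q)$ for $i<n$.
Hence
\[
\pi_{1}(X)\cong\pi_{1}(R)\cong\pi_{1}(D)\cong\pi_{1}(P)=1.
\]
The covering involution fixes $R$ pointwise, so it acts trivially on $H^{i}(X,\Q)$ for $i<n$.
Thus $H^{i}(X,\Q)=\pi^{*}H^{i}(P,\Q)$ for $i<n$.
In particular, $h^{i,0}(X)=h^{i,0}(P)=0$ for $0<i<n$.
\end{proof}

Next we recall the identity which will produce rational points.

\begin{lem}\label{id}
Let $q(a,b)=4a^{2}-3(a+b)^{2}$ and $r(a,b)=4(a+b)^{4}-3(a-b)^{4}$.
Then
\[
a\,q(a,b)^{4}+b\,q(b,a)^{4}=(a+b)\,r(a,b)^{2}.
\]
\end{lem}
\begin{proof}
By homogeneity we may take $a=(1+d)/2$ and $b=(1-d)/2$.
The left side is then the even part of the polynomial $(1+d)(d^{2}+2d-2)^{4}$.
Since
\[
(d^{2}+2d-2)^{4}=d^{8}+8d^{7}+16d^{6}-16d^{5}-56d^{4}+32d^{3}+64d^{2}-64d+16,
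\]
this even part is $9d^{8}-24d^{4}+16=(4-3d^{4})^{2}$, which is the right side.
\end{proof}

\begin{prop}\label{dense}
Assume that $A+B$ has degree exactly one in $x_{1}$, and that $A(\xi)=0\neq B(\xi)$ for some $\xi\in\overline{K}^{n}$.
Then $X(K)$ is Zariski dense in $X$.
\end{prop}
\begin{proof}
Let $M\subset\mathbb{A}^{n+1}$ be the hypersurface $w^{2}=A(x)+B(x)$.
It is geometrically integral because $A+B$ is not a square, and solving for $x_{1}$ shows that it is rational over $K$.
So $M(K)$ is dense in $M$.

We define solutions $(t_{k},y_{k})$ of $y^{2}=At^{4}+B$ in the function field $K(M)$.
Let $(t_{0},y_{0})=(1,w)$ and
\[
t_{k+1}=t_{k}\,\frac{q(At_{k}^{4},B)}{q(B,At_{k}^{4})},\qquad
y_{k+1}=y_{k}\,\frac{r(At_{k}^{4},B)}{q(B,At_{k}^{4})^{2}}.
\]
These are solutions by Lemma \ref{id}, provided that the denominators are non-zero.
To check this, choose a point $m\in M(\overline{K})$ over $\xi$.
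If $t_{k}$ is regular at $m$, then $At_{k}^{4}$ vanishes at $m$.
The numerator and denominator of the first fraction therefore take the values $-3B(\xi)^{2}$ and $B(\xi)^{2}\neq 0$ at $m$.
By induction, the sequence is well defined, every $t_{k}$ is regular at $m$, and
\[
t_{k}(m)=(-3)^{k}.
\]
In particular, the functions $t_{k}$ are pairwise distinct.

Suppose that $X(K)$ is not dense.
As $X$ is irreducible of the same dimension as $P$, some non-zero bihomogeneous polynomial $G(s,t;x)$ over $K$ vanishes on $\pi(X(K))$.
For each $k$, the function $G(1,t_{k};x)$ vanishes at all points of $M(K)$ where $x\neq 0$ and $t_{k},y_{k}$ are regular, so it is zero in $K(M)$.
Thus $G(1,T;x)\in K(M)[T]$ has infinitely many roots.
But it is a non-zero polynomial, since $K[x]\subset K(M)$.
This is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $p>n$ be a prime.
Then \eqref{eq} defines a Calabi-Yau $n$-fold $X$ in a strict sense over $\Q$, and $X(K)$ is Zariski dense in $X_{K}$ for every number field $K$.
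\end{thm}
\begin{proof}
Here $A=\sum_{i}x_{i}^{2n}$ and
\[
A+B=p\,x_{1}x_{2}^{2n-1}-\sum_{i\geq 2}(i-1)x_{i}^{2n},
\]
which has degree one in $x_{1}$.
At $\xi=(\zeta,1,0,\dots,0)$ with $\zeta^{2n}=-1$, we have $A(\xi)=0$ and $B(\xi)=p\zeta-1\neq 0$.
By Lemma \ref{CY} and Proposition \ref{dense}, it only remains to see that $D$ is smooth.

A singular point of $D$ would reduce to a point of $P(\overline{\mathbb{F}}_{p})$ at which all partial derivatives of $\sum_{i}(t^{4}-is^{4})x_{i}^{2n}$ vanish.
Since $p\nmid 2n$, this gives $t^{4}=is^{4}$ whenever $x_{i}\neq 0$.
The residues of $1,\dots,n$ are distinct and non-zero, so $st\neq 0$ and exactly one $x_{i}$ is non-zero.
The derivative with respect to $t$ is then $4t^{3}x_{i}^{2n}\neq 0$, a contradiction.
\end{proof}

\begin{rem}
For $n=2$, the same arguments give a K3 surface with a dense set of $\Q$-rational points.
Only the computation of $\pi_{1}$ used $n\geq 3$, and K3 surfaces are simply connected.
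\end{rem}

\section{Geometric properties}\label{S3}
In this section, $X$ is the double cover of Theorem \ref{main}, considered over $\C$.
Let $\psi\colon X\rightarrow\P^{1}$ and $\phi\colon X\rightarrow\P^{n-1}$ be the projections, and let $H_{1}$ and $H_{2}$ be the respective pull-backs of the hyperplane classes.
These classes are nef, they form a basis of $\NS(X)_{\R}$ by Lemma \ref{CY}, and
\[
H_{1}^{2}=0,\qquad H_{2}^{n}=0,\qquad H_{1}H_{2}^{n-1}=2.
\]

\begin{lem}\label{cone}
The cone $\Nef(X)$ is spanned by $H_{1}$ and $H_{2}$, and it contains every effective class.
\end{lem}
\begin{proof}
If $E\equiv aH_{1}+bH_{2}$ is nef or effective, then $2a=EH_{2}^{n-1}\geq 0$ and $2b=EH_{1}H_{2}^{n-2}\geq 0$.
\end{proof}

As in \cite{Su}, an elliptic fibration need not have a section.
A minimal model is a projective $\Q$-factorial terminal variety with nef canonical class.

\begin{thm}\label{geom}
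The Calabi-Yau $n$-fold $X$ has the following properties:
\begin{enumerate}
\item $\phi$ is an elliptic fibration, and $\psi$ is a K3 fibration if $n=3$;
\item no abelian variety of dimension $n-1$ lies in $X$;
\item every birational map from $X$ to a minimal model is an isomorphism;
\item the group $\Bir(X)$ equals $\Aut(X)$ and is finite.
\end{enumerate}
\end{thm}
\begin{proof}
(1) General fibers are smooth.
Those of $\phi$ are double covers of $\P^{1}$ branched at four points.
For $n=3$, those of $\psi$ are double planes branched along sextics.

(2) Suppose that $E\equiv aH_{1}+bH_{2}$ is such an abelian variety.
By adjunction $\O_{E}(E)$ is trivial, so $0=E^{2}H_{1}H_{2}^{n-3}=2b^{2}$.
Hence $EH_{1}\equiv 0$, and $E$ lies in a fiber of $\psi$.
This fiber is a double cover $y^{2}=f(x)$ of $\P^{n-1}$.
If $f$ is a square, then $E\cong\P^{n-1}$.
Otherwise $E$ is the whole fiber, and $H^{1}(E,\O_{E})=H^{1}(\P^{n-1},\O\oplus\O(-n))=0$.
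Neither is possible for an abelian variety.

(3) Let $g\colon X\dashrightarrow X'$ be such a map.
A birational map between minimal models is an isomorphism in codimension one (see the first paragraph of the proof of \cite[Theorem 1]{Ka}).
So an ample divisor $H'$ on $X'$ and its strict transform $H$ on $X$ have the same section ring.
In particular $H$ is big, hence $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor.
By Lemma \ref{cone}, $H$ is ample.
Taking $\Proj$ of the common section ring shows that $g$ is an isomorphism.

(4) The equality follows from (3).
For finiteness we argue as in \cite[Section 2]{O}.
Since $X$ is simply connected, $\Pic(X)$ is a lattice in $\NS(X)_{\R}$.
Every automorphism permutes the primitive generators of the two boundary rays of $\Nef(X)$, so it fixes their sum, which is an ample line bundle.
Therefore $\Aut(X)$ is a linear algebraic group.
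Its Lie algebra is $H^{0}(X,T_{X})\cong H^{0}(X,\Omega_{X}^{n-1})=0$, so it is finite.
\end{proof}

For example, take $n=3$ and $p=5$.
By Theorems \ref{main} and \ref{geom}, the threefold
\[
y^{2}=(t^{4}-s^{4})x_{1}^{6}+(t^{4}-2s^{4})x_{2}^{6}+(t^{4}-3s^{4})x_{3}^{6}+5s^{4}x_{1}x_{2}^{5}
\]
has every property listed in \cite[Theorem 5.3]{Su}.

\begin{thebibliography}{BHPT}

\bibitem[BHPT]{BHPT}
F. Bogomolov, L. H. Halle, F. Pazuki, S. Tanimoto,
\emph{Abelian Calabi-Yau threefolds: N\'eron models and rational points},
Math. Res. Lett. \textbf{25} (2018), 367--392.

\bibitem[BT1]{BT1}
F. Bogomolov, Yu. Tschinkel,
\emph{On the density of rational points on elliptic fibrations},
J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem[BT2]{BT2}
F. Bogomolov, Yu. Tschinkel,
\emph{Density of rational points on elliptic K3 surfaces},
Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem[C]{C}
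F. Campana,
\emph{Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[CT]{CT}
I. Cheltsov, Yu. Tschinkel,
\emph{Potential density of rational points on sextic double solids},
arXiv:2610.07479.

\bibitem[D]{D}
L. E. Dickson,
\emph{History of the theory of numbers, Vol. II: Diophantine analysis},
Carnegie Institution of Washington, 1920.

\bibitem[HT]{HT}
J. Harris, Yu. Tschinkel,
\emph{Rational points on quartics},
Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem[Ka]{Ka}
Y. Kawamata,
\emph{Flops connect minimal models},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419--423.

\bibitem[L]{L}
R. Lazarsfeld,
\emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[O]{O}
K. Oguiso,
\emph{Automorphism groups of Calabi-Yau manifolds of Picard number 2},
J. Algebraic Geom. \textbf{23} (2014), 775--795; arXiv:1206.1649.

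\bibitem[Su]{Su}
F. Suzuki,
\emph{Higher-dimensional Calabi-Yau varieties with dense sets of rational points},
Eur. J. Math. \textbf{8} (2022), no. 1; arXiv:2102.12966.

\end{thebibliography}
\end{document}
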